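\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem*{remo}{Remark}
\newtheorem*{remos}{Remarks}
\newtheorem*{prob}{Open Problem}

\numberwithin{equation}{section}

\newcommand{\Bz}{\mathbb{Z}}
\newcommand{\Br}{\mathbb{R}}
\newcommand{\Bq}{\mathbb{Q}}

\begin{document}

\title[Minimal foliations and zero entropy on $T^2$]
{A short proof that zero topological entropy on $T^2$ forces minimal geodesic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasmachers and Knieper proved that a Riemannian 2-torus with zero topological
entropy carries a foliation by minimal geodesics for every rotation number.
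We give a short proof of their theorem, including its assertions on uniqueness
and on geodesics with irrational rotation number. The proof rests on one
estimate. If the entropy vanishes, then at each point of a fixed shortest
closed geodesic of class $(0,1)$ there is a loop of any given primitive class
$(q,m)$, $q\ge1$, whose length is within $O(1/q)$ of the minimum in that class.
The estimate follows from the triangle inequality and a finite-dimensional
minimization.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns Riemannian metrics $g$ on $T^2=\Br^2/\Bz^2$ whose geodesic
flow has zero topological entropy. Flat metrics and Liouville metrics are
examples, and one would like to know how much of their integrable behavior is
forced by the entropy condition alone.

Denvir and MacKay~\cite{DM} showed that such a metric has no contractible
closed geodesic. Bolotin and Rabinowitz~\cite{BR} gave variational conditions
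for the existence of chaotic geodesics on $T^2$. For monotone twist maps,
Angenent~\cite{A} proved that zero entropy forces invariant circles of all
rotation numbers. Glasmachers and Knieper~\cite{GK2} established the
counterpart for geodesic flows, which is the theorem below. Their proof uses
Bangert's theory of minimal rays~\cite{B1994} and builds on their earlier
paper~\cite{GK1}, where the curve shortening flow is used to control all
geodesics. Schr\"oder~\cite{S} gave a second proof, valid also for Finsler
metrics and Tonelli Lagrangians. It draws on Mather theory, weak KAM theory
and techniques similar to those of Bosetto and Serra~\cite{BS}.

The proof given here needs no curve shortening, no Busemann functions and no
heteroclinic geodesics. Let $d$ be the distance on the Riemannian universal
cover $\Br^2$, and let $\ell(\tau)$ be the length of a shortest closed geodesic
in the primitive class $\tau\in\Bz^2$. Fix a lift $\gamma$ of a shortest closed
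geodesic of class $(0,1)$, and let $\lambda$ be the length of this closed
geodesic. We show that zero entropy implies
\begin{equation}\label{key}
d(p,p+\tau)\le \ell(\tau)+\frac{2\lambda}{q}
\end{equation}
for all $p\in\gamma$ and all primitive $\tau=(q,m)$ with $q\ge1$. The reason
is that the strip between two consecutive lifts of a shortest closed geodesic
of class $\tau$ has a neck of width at most $\lambda/q$ in each period. If
\eqref{key} fails, changing sides at the necks costs less than passing through
$p$. A geodesic can then pass each of the points $p+k\tau$ on a prescribed
side, and the entropy is positive. Letting $q\to\infty$ in \eqref{key} produces
minimal geodesics through every point of $\gamma$, and the following theorem
is a quick consequence.

\begin{main}[Glasmachers and Knieper \cite{GK2}]
Suppose that the smooth Riemannian metric $g$ on $T^2$ satisfies
$h_{top}(g)=0$.
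\begin{enumerate}
\item[(i)] Every $r\in\Br\cup\{\infty\}$ is the rotation number of a foliation
of $T^2$ by minimal geodesics.
\item[(ii)] For irrational $r$ there is only one such foliation.
\item[(iii)] The metric is flat if and only if there is only one such
foliation for every $r\in\Bq\cup\{\infty\}$.
\item[(iv)] A geodesic $c$ in $\Br^2$ with irrational rotation number is
minimal, and it is disjoint from $c+k$ for every $k\in\Bz^2\setminus\{0\}$.
\end{enumerate}
\end{main}

\begin{remos}
\begin{enumerate}
\item[(a)] We quote only the classical facts in Theorem~\ref{classical}, which
hold for every metric, and Hopf's theorem~\cite{H} that a Riemannian 2-torus
without conjugate points is flat. All of these are also used in~\cite{GK2}.
\item[(b)] Several ideas come from earlier work. The difference
$d(p,p+\tau)-\ell(\tau)$ is a periodic Peierls barrier, and necks of width
$O(1/q)$ underlie Mather's estimates for this barrier~\cite{M87}. Constructing
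orbits by minimization under interval constraints is also Mather's
method~\cite{M91}. Its closest geometric form is in the paper of
Petrunin~\cite{P}, who finds one geodesic foliation on every torus without
contractible closed geodesics. He too minimizes over segments of a periodic
minimal geodesic and tests the foliation property along such a geodesic. The
transversality argument in Lemma~\ref{leaf} is credited there to Colin de
Verdi\`ere. For twist maps, Slijep\v{c}evi\'c~\cite{Sl} bounds the entropy from
below by a quantity related to the Peierls barrier. What we add is the direct
comparison of the barrier with the neck in a single periodic strip, which
yields \eqref{key}.
\end{enumerate}
\end{remos}

\section{Topological entropy and classical facts on minimal geodesics}

All geodesics have unit speed and, unless stated otherwise, lie in the
universal cover. The distance $d$ is invariant under $\Bz^2$ and bi-Lipschitz
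equivalent to the Euclidean distance. We write $[x,y]$ for any shortest
geodesic segment from $x$ to $y$. The unit tangent bundle $ST^2$ is given a
metric for which the projection to $(T^2,g)$ does not increase distances.

\begin{dfn}[Bowen \cite{Bo}]
A subset of $ST^2$ is $(T,\kappa)$-separated if the orbits of any two of its
elements under the geodesic flow are more than $\kappa$ apart at some time in
$[0,T]$. With $N(T,\kappa)$ the largest cardinality of such a set, the
topological entropy is
$$
h_{top}(g)=\sup_{\kappa>0}\ \limsup_{T\to\infty}\frac1T\log N(T,\kappa).
$$
\end{dfn}

\begin{dfn}
The asymptotic direction of a geodesic $c$ is
$\delta(c)=\lim_{t\to\infty}c(t)/\|c(t)\|\in S^1$, when this limit exists. Its
slope in $\Br\cup\{\infty\}$ is the rotation number of $c$. A direction is
called irrational if its slope is.
\end{dfn}

\begin{remo}
If $\delta(c)$ exists, then $\|c(t)\|\to\infty$ as $t\to\infty$. Otherwise
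some shifts $c(t_n+\cdot)$ with $t_n\to\infty$ would converge to a complete
geodesic inside the half-line $[0,\infty)\,\delta(c)$. This is impossible,
since a geodesic inside a Euclidean line moves monotonically, with Euclidean
speed bounded away from zero.
\end{remo}

\begin{dfn}
A geodesic $c:\Br\to\Br^2$, and likewise its projection to $T^2$, is minimal
if $d(c(s),c(t))=|s-t|$ for all $s,t$. It is an axis of
$\tau\in\Bz^2\setminus\{0\}$ with period $\ell>0$ if $c(t+\ell)=c(t)+\tau$ for
all $t$.
\end{dfn}

A minimal geodesic is properly embedded, so it bounds two closed half-planes.
The next lemma goes back to Morse~\cite{Mo}, and we shall often use it without
mention.

\begin{lemma}\label{morse}
A shortest segment that is not contained in the minimal geodesic $c$ meets $c$
at most once, and transversally. Hence each closed half-plane bounded by $c$
contains all shortest segments between its points.
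\end{lemma}

\begin{proof}
A geodesic tangent to $c$ is contained in $c$. Suppose that the segment meets
$c$ in two points $x\ne y$. Follow the segment from $x$ to $y$, and then follow
$c$ away from $x$. This path is shortest, so it has no corner at $y$, and the
segment is tangent to $c$.
\end{proof}

\begin{theorem}[Hedlund \cite{He}, Bangert {\cite[Section 6]{B1988}}]
\label{classical}
For every Riemannian metric on $T^2$ the following statements hold.
\begin{enumerate}
\item Every minimal geodesic $c$ has an asymptotic direction. There is a
constant $D$, independent of $c$, such that for $t\ge0$ the point $c(\pm t)$
lies within Euclidean distance $D$ of the half-line
$c(0)\pm[0,\infty)\,\delta(c)$.
\item Every primitive $\tau\in\Bz^2$ has a minimal axis.
\item Two minimal geodesics with the same irrational rotation number are
disjoint or have the same image.
\end{enumerate}
\end{theorem}

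Statement (1) is usually given with a full line in place of the two
half-lines. The forms are equivalent: by minimality, the orthogonal projections
of $c(s)$ and $c(t)$ to that line differ whenever $t-s$ exceeds a uniform
constant, so they then always occur in the same order.

\begin{cor}\label{basic}
\begin{enumerate}
\item If the geodesics $c_n$ are minimal and $\dot c_n(0)\to\dot c(0)$, then
the geodesic $c$ is minimal and $\delta(c_n)\to\delta(c)$.
\item Let $\alpha$ be a minimal axis of $\tau$ with period $\ell$. Then
$d(x,x+k\tau)\ge k\ell$ for all $x\in\Br^2$ and $k\ge1$. In particular
$\ell=\ell(\tau):=\min_x d(x,x+\tau)$.
\item If moreover $\tau,\eta$ is a basis of $\Bz^2$, the axes $\alpha+j\eta$,
$j\in\Bz$, are pairwise disjoint and lie in the plane in the order of their
indices. The closed strips between consecutive ones cover $\Br^2$.
\end{enumerate}
\end{cor}

\begin{proof}
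(1) Minimality passes to the limit. If $\theta$ is a limit point of
$\delta(c_n)$, then $c([0,\infty))$ lies within distance $D$ of
$c(0)+[0,\infty)\,\theta$, so $\theta=\delta(c)$.

(2) Divide the following inequality by $n$ and let $n\to\infty$:
$$
n\,d(x,x+k\tau)\ge d(x,x+nk\tau)\ge nk\ell-2d(x,\alpha(0)).
$$

(3) The axis $\alpha+j\eta$ stays at bounded distance from the line
$\Br\tau+j\eta$, uniformly in $j$. So different $j$ give different axes. If two
of them met, they would meet infinitely often, contrary to Lemma~\ref{morse}.
By translation invariance, $\alpha+(j+1)\eta$ lies on the same side of
$\alpha+j\eta$ for all $j$, and the assertions follow.
\end{proof}

\begin{dfn}
A minimal field of direction $\theta\in S^1$ is a continuous $\Bz^2$-periodic
unit vector field $X$ on $\Br^2$ such that, for every $x$, the geodesic with
initial vector $X(x)$ is an integral curve of $X$, is minimal, and has
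asymptotic direction $\theta$. These geodesics are the leaves of $X$.
\end{dfn}

The leaves are the orbits of a continuous periodic flow without fixed points.
They project to a foliation of $T^2$ by minimal geodesics, whose rotation
number is the slope of $\theta$.

\section{Construction of the foliations in case of zero topological entropy}

Fix a minimal axis $\gamma$ of $(0,1)$ with period $\lambda$, and put
$\gamma_i=\gamma+(i,0)$ for $i\in\Bz$. By Corollary~\ref{basic}, these axes are
disjoint and ordered by $i$.

Let $p\in\gamma$, and let $\tau=(q,m)$ be primitive with $q\ge1$. Choose
$\eta=(\eta_1,\eta_2)\in\Bz^2$ with $\det(\tau,\eta)=1$, and a minimal axis
$\alpha$ of $\tau$. After translating $\alpha$, we may assume that $p$ lies in
the closed strip $\Sigma$ between $\alpha$ and $\alpha+\eta$. By
Lemma~\ref{morse}, $\Sigma$ contains all shortest segments between its points.
Since the rotation numbers differ, each translate of $\alpha$ crosses each
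$\gamma_i$, and it does so exactly once. Thus
$$
I_i=\Sigma\cap\gamma_i
$$
is a segment of $\gamma_i$ joining the two boundary axes of $\Sigma$. We have
$I_{i+q}=I_i+\tau$ and $p\in I_0$. Put
$$
\varepsilon=d(p,p+\tau)-\ell(\tau)-\frac{2\lambda}{q}.
$$
The first two lemmas make no assumption on the entropy.

\begin{lemma}\label{neck}
The lengths of $I_0,\dots,I_{q-1}$ add up to $\lambda$.
\end{lemma}

\begin{proof}
Since $(0,1)=q\eta-\eta_1\tau$, translation by $(0,1)$ maps $\alpha$ to
$\alpha+q\eta$. So the part of $\gamma$ between these two axes has length
$\lambda$. It consists of the $q$ segments
$$
\gamma\cap(\Sigma+j\eta)=I_{-j\eta_1}+j\eta,\qquad 0\le j<q.
$$
As $\eta_1$ is prime to $q$, the indices $-j\eta_1$ run through all residues
modulo $q$.
\end{proof}

\begin{lemma}\label{detour}
Let $x\in I_{-q}$, $y\in I_q$, and let $a$ be either endpoint of $I_0$. Then
$$
d(x,a)+d(a,y)\le d(x,p)+d(p,y)-\varepsilon.
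$$
\end{lemma}

\begin{proof}
By Lemma~\ref{neck}, some $I_i$ with $0\le i<q$ has length at most
$\lambda/q$. Let $b$ be its endpoint on the same boundary axis as $a$. The
segments $[x,p]$ and $[p,y]$ lie in $\Sigma$, so they contain points
$u\in I_i-\tau$ and $v\in I_i$ respectively. The point $a$ lies on its axis
between $b-\tau$ and $b$, whence
$$
d(u,a)+d(a,v)\le\ell(\tau)+d(u+\tau,b)+d(b,v).
$$
The path from $p$ to $p+\tau$ through $v$ and $u+\tau$ gives
$$
d(p,p+\tau)\le d(p,v)+d(v,u+\tau)+d(u,p).
$$
The three points $u+\tau$, $b$, $v$ lie on the segment $I_i$, so their mutual
distances add up to at most $2\lambda/q$. Adding the two inequalities therefore
yields
$$
d(u,a)+d(a,v)\le d(u,p)+d(p,v)-\varepsilon.
$$
Now add $d(x,u)+d(v,y)$ to both sides.
\end{proof}

\begin{prop}\label{entropy}
If $\varepsilon>0$, then $h_{top}(g)\ge\dfrac{\log2}{d(p,p+\tau)}$. In
particular, $h_{top}(g)=0$ implies \eqref{key}.
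\end{prop}

\begin{proof}
The point $p_k=p+k\tau$ divides the segment $J_k=I_{kq}$ into two closed
segments $J_k^+$ and $J_k^-$. Fix $n\ge1$ and $\sigma\in\{+,-\}^n$. Put
$x_0=p_0$ and $x_{n+1}=p_{n+1}$, and choose points $x_k\in J_k^{\sigma_k}$,
$1\le k\le n$, that minimize
$$
d(x_0,x_1)+d(x_1,x_2)+\dots+d(x_n,x_{n+1}).
$$
Let $c_\sigma$ be the concatenation of the segments $[x_k,x_{k+1}]$,
parametrized by arc length with $c_\sigma(0)=p$. Comparison with the choice
$x_k=p_k$ shows that its length is at most $T_n=(n+1)\,d(p,p+\tau)$.

For $1\le k\le n$, the point $x_k$ minimizes
$$
F_k(z)=d(x_{k-1},z)+d(z,x_{k+1})
$$
on $J_k^{\sigma_k}$. This segment contains an endpoint of $J_k$, so
Lemma~\ref{detour}, translated by $k\tau$, gives
\begin{equation}\label{gain}
F_k(x_k)\le F_k(p_k)-\varepsilon .
\end{equation}

\smallskip
\noindent\emph{Step 1: $c_\sigma$ is a geodesic.}
The segments $[x_{k-1},x_k]$ and $[x_k,x_{k+1}]$ meet $\gamma_{kq}$ only at
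$x_k$ and lie on opposite sides of it. Suppose that they form a corner. Take
points $u,v\ne x_k$ on them, one on each, close to $x_k$. Then
$d(u,v)<d(u,x_k)+d(x_k,v)$. The segment $[u,v]$ lies in $\Sigma$, so it crosses
$\gamma_{kq}$ at a point $z\in J_k$ close to $x_k$. By \eqref{gain} we have
$x_k\ne p_k$, and hence $z\in J_k^{\sigma_k}$ when $u$ and $v$ are close enough
to $x_k$. But $F_k(z)<F_k(x_k)$, a contradiction.

\smallskip
\noindent\emph{Step 2: the geodesics $c_\sigma$ are separated.}
The distance $d(\gamma_0,\gamma_q)$ is positive, because these axes are disjoint
and periodic. Choose $\kappa>0$ smaller than this distance, than
$\varepsilon/2$, and than the injectivity radius of $(T^2,g)$. The choice does
not depend on $n$.

Let $\sigma'_k\ne\sigma_k$, and mark the objects belonging to $\sigma'$ with a
prime. By symmetry we may assume that $c_\sigma$ reaches $x_k$ at a time $t$ no
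later than $c_{\sigma'}$ reaches $x_k'$. We claim that $z=c_{\sigma'}(t)$
satisfies $d(z,x_k)>\kappa$.

If $z$ precedes $x'_{k-1}$ on $c_{\sigma'}$, then every path from $z$ to
$x_k\in\gamma_{kq}$ meets $\gamma_{(k-1)q}$, and the claim holds. Otherwise
$z\in[x'_{k-1},x'_k]$. Since $p_k$ lies between $x_k$ and $x_k'$ on the minimal
geodesic $\gamma_{kq}$,
$$
d(x_k,p_k)+d(p_k,x_k')=d(x_k,x_k')\le d(x_k,z)+d(z,x_k').
$$
The path through $x'_{k-1},z,x_k,p_k,x'_k,x'_{k+1}$ therefore shows that
$$
F'_k(p_k)\le F'_k(x'_k)+2\,d(z,x_k).
$$
By \eqref{gain} for $\sigma'$ we get $d(z,x_k)\ge\varepsilon/2>\kappa$, which
proves the claim.

Both geodesics start at $p$, so their distance is exactly $\kappa$ at some time
in $[0,t]\subset[0,T_n]$. At that time their projections to $T^2$ also have
distance $\kappa$. The initial vectors of the $2^n$ geodesics $c_\sigma$ thus
form a $(T_n,\kappa/2)$-separated set. Letting $n\to\infty$ gives the bound.
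\end{proof}

\begin{lemma}\label{irrational}
Let $h_{top}(g)=0$ and let $\theta$ be an irrational direction. Then each
$x\in\Br^2$ is the initial point of exactly one minimal geodesic with
asymptotic direction $\theta$. The initial vectors $X_\theta(x)$ of these
geodesics form a minimal field.
\end{lemma}

\begin{proof}
Uniqueness is Theorem~\ref{classical}\,(3). To prove existence, let $r$ be the
slope of $\theta$ and consider first a point $p\in\gamma$. Choose reduced
fractions $m_n/q_n\to r$ with $q_n\to\infty$. Put $\tau_n=(q_n,m_n)$ and
$L_n=d(p,p+\tau_n)$, so that $L_n\to\infty$. Let $c_n:[-L_n,L_n]\to\Br^2$ be
the concatenation of $[p-\tau_n,p]$ and $[p,p+\tau_n]$, parametrized by arc
length. By Proposition~\ref{entropy} and Corollary~\ref{basic}\,(2),
$$
2L_n\le2\ell(\tau_n)+\frac{4\lambda}{q_n}
\le d(p-\tau_n,p+\tau_n)+\frac{4\lambda}{q_n}.
$$
So the length of every subarc of $c_n$ exceeds the distance between its
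endpoints by at most $4\lambda/q_n$. By the Arzel\`a--Ascoli theorem, a
subsequence converges to a minimal geodesic $c$ with $c(0)=p$.

The curve $c_n$ lies in the strip $\Sigma$ chosen for $p$ and $\tau_n$. By
Lemma~\ref{neck}, both boundary axes of this strip pass within distance
$\lambda$ of $p$. By Theorem~\ref{classical}\,(1), the strip therefore lies
within a distance of the line $p+\Br\tau_n$ that is bounded independently of
$n$. Hence $c$ stays at bounded distance from $p+\Br\theta$. Reversing $c$ if
necessary, we have $\delta(c)=\theta$.

Now let $\Phi(s,\cdot)$ be the minimal geodesic with direction $\theta$ that
starts at $\gamma(s)$. The map $\Phi:\Br^2\to\Br^2$ is continuous, by
uniqueness and Corollary~\ref{basic}\,(1). It is injective, by
Lemma~\ref{morse} and Theorem~\ref{classical}\,(3). By invariance of domain its
image is open. Every minimal geodesic with direction $\theta$ crosses $\gamma$,
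so the image is the union of all these geodesics, and this union is closed by
Corollary~\ref{basic}\,(1). Hence $\Phi$ is onto, which proves existence for
all $x$.

By uniqueness, $X_\theta$ is periodic and the geodesics are its integral curves.
Uniqueness and Corollary~\ref{basic}\,(1) show that it is continuous.
\end{proof}

\begin{lemma}\label{limit}
Let $X_n$ be minimal fields with directions $\theta_n\to\theta$. Then a
subsequence converges pointwise to a minimal field of direction $\theta$.
\end{lemma}

\begin{proof}
Along a subsequence, the graphs $G_n\subset ST^2$ of the fields $X_n$ converge
in the Hausdorff metric to a compact set $G$. This set is invariant under the
geodesic flow and meets every fiber. By Corollary~\ref{basic}\,(1), its vectors
generate minimal geodesics with direction $\theta$.

Suppose that two different vectors of $G$ lie in one fiber. They are not
opposite, since their geodesics have the same asymptotic direction. So these
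geodesics cross transversally. Then two leaves of $X_n$ cross transversally for
large $n$, which is impossible. Thus the compact set $G$ is the graph of a
vector field $X$, which is necessarily continuous and is a minimal field. Every
limit point of $X_n(x)$ lies in $G$, so $X_n(x)\to X(x)$.
\end{proof}

\begin{lemma}\label{leaf}
Let $h_{top}(g)=0$. A geodesic $c$ with irrational asymptotic direction
$\theta$ is a leaf of $X_\theta$.
\end{lemma}

\begin{proof}
For an irrational direction $\omega$ put
$f_\omega(t)=\det\bigl(X_\omega(c(t)),\dot c(t)\bigr)$. A geodesic tangent to a
leaf coincides with it up to orientation, so $f_\omega$ vanishes either
identically or nowhere. If $f_\theta\equiv0$, we are done. Assume that
$f_\theta>0$; the case $f_\theta<0$ is symmetric.

By Lemmas~\ref{irrational} and~\ref{limit}, $f_\omega(0)\to f_\theta(0)$ as
$\omega\to\theta$. So we can choose an irrational $\omega$ with $f_\omega>0$ and
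$\det(\omega,\theta)<0$. Then $c$ can cross the leaf of $X_\omega$ through
$c(0)$ only from right to left, and so it stays on the left of this leaf for
all $t>0$. By Theorem~\ref{classical}\,(1),
$$
\det\bigl(\omega,c(t)-c(0)\bigr)\ge-D\qquad\text{for all }t\ge0.
$$
Dividing by $\|c(t)\|\to\infty$ gives $\det(\omega,\theta)\ge0$, a
contradiction.
\end{proof}

\noindent It remains to put these statements together.

\begin{proof}[Proof of the Theorem]
Lemma~\ref{irrational} gives (ii), and it gives (i) for irrational $r$. Every
direction is a limit of irrational ones, so Lemma~\ref{limit} gives (i) for the
remaining $r$.

In (iv), Lemma~\ref{leaf} shows that $c$ and $c+k$ are leaves of the same
minimal field. In particular $c$ is minimal. If the two leaves met, they would
have the same image, which would then contain $c(0)+\Bz k$. This is impossible
for $k\ne0$, because $c$ stays at bounded distance from a line of irrational
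slope.

For (iii), suppose first that $g$ is flat. Then the universal cover is
isometric to the Euclidean plane, and all geodesics are minimal. By
Theorem~\ref{classical}\,(1), two geodesics with the same rotation number are at
finite Hausdorff distance, so they are parallel. Hence only one of them passes
through a given point, and the foliations are unique.

Conversely, suppose that the foliations with rational or infinite rotation
number are unique. Then every $\theta\in S^1$ is the direction of exactly one
minimal field $X_\theta$. Fix $x\in\Br^2$. By Lemma~\ref{limit}, the map
$\theta\mapsto X_\theta(x)$ from $S^1$ to the circle of unit vectors at $x$ is
continuous. It is injective, because a geodesic has only one asymptotic
direction. A continuous injection between circles is onto. So every geodesic is
minimal, and there are no conjugate points. By Hopf's theorem~\cite{H}, $g$ is
flat.
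\end{proof}

\begin{remo}
The entropy assumption enters only through \eqref{key}, and only in the weaker
form
$$
d(p,p+\tau_n)-\ell(\tau_n)\to0\qquad(p\in\gamma),
$$
along one sequence of primitive vectors $\tau_n$ approximating each irrational
slope. Assertions (i)--(iv) hold for every metric with this property.
\end{remo}

Our argument uses the reversibility of the metric, already in
Lemma~\ref{morse}. This suggests the following question.

\begin{prob}
Does an estimate like \eqref{key} lead to an equally short proof of
Schr\"oder's theorem~\cite{S} for non-reversible Finsler metrics?
\end{prob}

\end{document}
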